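# A short proof of the noncommutative Julia–Wolff–Carathéodory theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Belinschi's Julia–Wolff–Carathéodory theorem for noncommutative self-maps of the upper half-plane of a von Neumann algebra. It uses one-variable function theory and the observation that the half-plane is a union of balls centred at scalars. No noncommutative Schwarz–Pick lemma, model or realization is needed. The proof also weakens the hypotheses and strengthens the conclusions. The converse part of the original statement omits a necessary hypothesis; we give a counterexample and prove the corrected statement.

## 1. The theorem and earlier work

Let $\mathcal A\subseteq B(\mathcal H)$ be a von Neumann algebra and $\mathcal A_n=M_n(\mathcal A)=\mathcal A\otimes M_n(\mathbb C)$. Write $v>0$ if $v$ is positive and invertible, and put
$$P_n=\{v\in\mathcal A_n:v>0\},\qquad H_n=\{a\in\mathcal A_n:\operatorname{Im}a>0\}.$$

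Throughout, $f$ is a *noncommutative analytic self-map* of the half-plane. This means a sequence of holomorphic maps $f:H_n\to H_n$ that respects direct sums and similarities by scalar matrices. Its difference-differential operator is the linear map determined, for small $b$, by
$$f\begin{pmatrix}a_1&b\\0&a_2\end{pmatrix}=\begin{pmatrix}f(a_1)&\Delta f(a_1,a_2)(b)\\0&f(a_2)\end{pmatrix};$$
see [KV, Chapter 2]. In particular,
$$\Delta f(a_1,a_2)(b)\ \text{ is the upper right block of }\ f'(a_1\oplus a_2)\begin{pmatrix}0&b\\0&0\end{pmatrix}.\tag{1.1}$$

Fix $\alpha=\alpha^*\in\mathcal A$. At level $n$ we write $\alpha$ for $\alpha\otimes1_n$. The words "weakly" and "strongly" refer to the operator topologies. The notation $z\xrightarrow{nt}0$ means that $z\to0$ with $z/|z|$ in a compact subset of $\mathbb C^+$.

**Theorem.**

**(1)** *Suppose that*
$$\liminf_{z\to0,\ z\in\mathbb C^+}\frac{\langle\operatorname{Im}f(\alpha+z1)\xi,\xi\rangle}{\operatorname{Im}z}<\infty\qquad\text{for every }\xi\in\mathcal H.\tag{H}$$
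*Then there is $\beta=\beta^*\in\mathcal A$ such that the following hold for all $n$ and all $v,v_1,v_2\in P_n$.*

- (a) *$f(\alpha+zv)\to\beta\otimes1_n$ in norm as $z\xrightarrow{nt}0$.*
- (b) *$\operatorname{Im}f(\alpha+iyv)/y$ converges strongly as $y\downarrow0$ to some $c(v)>0$.*
- (c) *The limits*
$$D_v=\lim_{z\xrightarrow{nt}0}f'(\alpha+zv),\qquad D_{v_1,v_2}=\lim_{z\xrightarrow{nt}0}\Delta f(\alpha+zv_1,\alpha+zv_2)$$
*exist pointwise weakly, and $D_v(v)=c(v)$.*
- (d) *$D_v$ is completely positive.*

**(1′)** *Assume (H). Suppose also that for all $v,w\in P_1$ and every vector state $\varphi$, the pair*
$$\big(\varphi(f'(\alpha+iy_1v+iy_2w)(v)),\ \varphi(f'(\alpha+iy_1v+iy_2w)(w))\big)$$
*has a limit as $(y_1,y_2)\to(0,0)$ in $[0,1)^2\setminus\{(0,0)\}$. Then there is a completely positive map $L:\mathcal A\to\mathcal A$ such that*
$$D_v=D_{v_1,v_2}=L\otimes\mathrm{id}_n\qquad\text{for all }n\text{ and all }v,v_1,v_2\in P_n.$$

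**(2)** *Do not assume (H). Suppose that $L=\lim_{y\downarrow0}f'(\alpha+iyv)$ exists pointwise weakly for every $v\in P_1$ and does not depend on $v$. Then $\beta=\lim_{z\xrightarrow{nt}0}f(\alpha+zv)$ exists in norm and does not depend on $v\in P_1$.*

*If $\beta$ is selfadjoint, then all conclusions of (1) and (1′) hold with this $L$. In particular, $L$ is completely positive and $(L\otimes\mathrm{id}_n)(v)=c(v)$ for $v\in P_n$.*

### Relation to the original statement

The theorem is due to Belinschi [B, Theorem 2.2]; all references to [B] are to the arXiv version. There, (H) is assumed for all directions $v\in P_1$ and all states, and (d) is asserted only in cases (1′) and (2). In (2), $L$ is also assumed to be completely bounded.

One correction is unavoidable. In part (2), [B] lists the selfadjointness of $\beta$ as a conclusion, and **in that form the statement is false**. Take $\alpha=0$ and
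$$f(a)=-(a+i)^{-1}.$$
This noncommutative self-map is analytic near $0$ at every level, and $f'(0)=-\mathrm{id}$ is completely bounded. However, $f'(0)$ is not positive, $f(0)=i$ is not selfadjoint, and $\operatorname{Im}f(iyv)/y$ is unbounded.

The classical converse [B, Theorem 2.1(3)] does assume a real boundary value. Our part (2) proves the existence of $\beta$ under the original hypothesis. It proves the other conclusions under the necessary condition $\beta=\beta^*$.

### Earlier proofs, and what is new

The only proof I know in this generality is Belinschi's. It establishes a noncommutative Schwarz–Pick inequality and uses it to bound $\Delta f$. It then compares triangular and Hermitian $2\times2$ directions, obtains the limit of $\Delta f$ from a degenerating family of similarities, and proceeds by induction through the levels $2^k$.

McCarthy and Pascoe [MP], building on the bidisk theorem of Agler, McCarthy and Young [AMY], proved a related theorem for polynomial polyhedra in finitely many matrix variables. They treat difference quotients as a normal family and apply the classical theorem in transverse directions. This gives a holomorphic, homogeneous directional derivative. We use the same scheme. Their proof that the family is bounded rests on a noncommutative Julia inequality, derived from the model theorem of Agler and McCarthy [AM].

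The new points are these.

1. **Boundedness at all levels follows from the scalar Schwarz lemma** (Lemma 2). This removes both the block-matrix estimates of [B] and the models of [MP]. For (a)–(c), the only noncommutative facts used are (1.1) and $f(a\otimes1_n)=f(a)\otimes1_n$.
2. **One inequality, $D_v(w)\ge c(w)$, gives (d) and (1′).** In particular, it carries the level-one hypothesis of (1′) to all levels. The proof in [B] applies that hypothesis at level $n$ without deriving it there.

The proof occupies Sections 2–5. Section 6, which is not needed for the theorem, shows that the weak limits are in fact strong.

Besides textbook functional analysis, we use three classical facts.

- **Nevanlinna's formula** [D, Chapter II]. A holomorphic function $p$ on $\mathbb C^+$ with $\operatorname{Im}p\ge0$ has the form
$$p(z)=r+mz+\int_{\mathbb R}\Big(\frac1{s-z}-\frac s{1+s^2}\Big)d\mu(s),$$
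where $r\in\mathbb R$, $m\ge0$, $\mu\ge0$ and $\int(1+s^2)^{-1}d\mu<\infty$.
- **Vitali's theorem** [HP, Chapter III; AN]. If a locally uniformly bounded sequence of Banach-valued holomorphic functions on a plane domain converges on a set with an accumulation point in the domain, then it converges locally uniformly.
- **Weak holomorphy** [HP, Chapter III]. A locally bounded operator-valued map on an open subset of a Banach space is holomorphic if its matrix coefficients are holomorphic on complex lines.

## 2. Two lemmas

The first lemma is the radial part of the classical Julia–Wolff–Carathéodory theorem.

**Lemma 1.** *Let $p$ be holomorphic on $\mathbb C^+$ with $\operatorname{Im}p\ge0$. Then $\operatorname{Im}p(iy)/y$ is nonincreasing in $y>0$. If $\liminf_{z\to0}\operatorname{Im}p(z)/\operatorname{Im}z<\infty$, there are $p_0\in\mathbb R$ and $\gamma\in[0,\infty)$ such that*
$$|p(iy)-p_0|\le\gamma y\quad(y>0),\qquad \lim_{y\downarrow0}\frac{p(iy)-p_0}{iy}=\gamma.$$

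*Proof.* Nevanlinna's formula gives $\operatorname{Im}p(z)/\operatorname{Im}z=m+\int|s-z|^{-2}d\mu$, which proves the monotonicity. If the lower limit is finite, then $\gamma:=m+\int s^{-2}d\mu<\infty$ by Fatou's lemma. The formula therefore converges absolutely at $z=0$ to a real number $p_0$, and
$$\frac{p(iy)-p_0}{iy}=m+\int\frac{d\mu(s)}{s(s-iy)}.$$
The integrand is dominated by $s^{-2}$, and both claims follow. ∎

**Lemma 2.** *Let $F_t:H_n\to H_n$, $0<t\le1$, be holomorphic maps with $\sup_t\|F_t(iR1_n)\|<\infty$ for every $R>0$.*

(i) *The maps $F_t$ are locally bounded on $H_n$, uniformly in $t$.*

(ii) *Suppose also that $F_t(iv)$ converges weakly as $t\downarrow0$ for every $v\in P_n$. Then there is a holomorphic $G:H_n\to\mathcal A_n$ such that, for each $b\in\mathcal A_n$,*
$$F_t(a)\to G(a),\qquad F_t'(a)(b)\to G'(a)(b)$$
*weakly, uniformly for $a$ in compact sets. The same holds with norm convergence in both hypothesis and conclusion.*

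*Proof.* (i) Each ball $\|a-iR\|<R$ lies in $H_n$. These balls cover $H_n$, because for $a\in H_n$ and large $R$,
$$(a-iR)^*(a-iR)=R^2-2R\operatorname{Im}a+a^*a<R^2.$$
So it suffices to bound $F_t(a)$ for $\|a-iR\|<\rho R$, where $0<\rho<1$ is fixed. For a unit vector $\xi\in\mathcal H^n$, the function
$$q(\zeta)=\big\langle F_t\big(iR+\zeta(a-iR)/\rho\big)\xi,\xi\big\rangle$$
maps the unit disc into $\mathbb C^+$. Schwarz's lemma gives $|q(\rho)-q(0)|\le\rho\,|q(\rho)-\overline{q(0)}|$, and hence $|q(\rho)|\le\frac{1+\rho}{1-\rho}|q(0)|$. The norm is at most twice the numerical radius, so
$$\|F_t(a)\|\le2\,\frac{1+\rho}{1-\rho}\,\|F_t(iR1_n)\|.$$

(ii) Write $a=x+iv$ with $x=x^*$ and $v\in P_n$. The set $\Omega=\{\zeta\in\mathbb C:\zeta x+iv\in H_n\}$ is open and convex, and contains $0$ and $1$. For $\zeta=is$ with $s$ real and small, $\zeta x+iv=i(v+sx)$ lies in $iP_n$, where $F_t$ converges. Apply Vitali's theorem on $\Omega$ to the matrix coefficients of $F_t(\zeta x+iv)$, or to this function itself in the norm case. At $\zeta=1$ we find that $F_t(a)$ has a limit $G(a)$.

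The map $G$ is locally bounded and its matrix coefficients are holomorphic on complex lines, so it is holomorphic. Cauchy's formula for $\zeta\mapsto F_t(a+\zeta b)$ gives the convergence of the derivatives. By (i) and Cauchy's estimates, $F_t$ and $F_t'$ are locally Lipschitz, uniformly in $t$. The convergence is therefore uniform on compact sets. ∎

## 3. Proof of (1)(a)–(c)

Replacing $f$ by $f(\alpha+\cdot)$, we assume from now on that $\alpha=0$.

**The boundary value.** Apply Lemma 1 to $\langle f(z1)\xi,\xi\rangle$ for each $\xi\in\mathcal H$. By polarization and the uniform boundedness principle, $f(iy1)$ converges weakly to some $\beta=\beta^*\in\mathcal A$. Each matrix coefficient of $(f(iy1)-\beta)/y$ is bounded on $y>0$, so the same principle gives a constant $C$ with
$$\|f(iy1)-\beta\|\le Cy\qquad(y>0).$$
Subtracting $\beta\otimes1_n$ from $f$ changes none of $\operatorname{Im}f$, $f'$ and $\Delta f$. So we assume that $\beta=0$.

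**The tangent map.** Put $f_t(a)=f(ta)/t$. Since $f$ respects direct sums, $\|f_t(iR1_n)\|\le CR$. By Lemma 2(i), $\|f(itv)\|=O(t)$ for every $n$ and every $v\in P_n$.

Lemma 1 therefore applies, with $p_0=0$, to $\langle f(zv)\xi,\xi\rangle$ for each $\xi\in\mathcal H^n$. It shows that, as $t\downarrow0$, $\operatorname{Re}f_t(iv)$ tends weakly to $0$ and $\operatorname{Im}f_t(iv)$ increases. A bounded increasing family converges strongly, so $\operatorname{Im}f_t(iv)$ has a strong limit
$$c(v)\ge\operatorname{Im}f(iv)>0.$$
This proves (b).

By Lemma 2(ii), $f_t$ now converges weakly on each $H_n$ to a holomorphic map $g$, with
$$\operatorname{Im}g\ge0,\qquad g(iv)=ic(v).$$
By its definition, $g(\lambda a)=\lambda g(a)$ for $\lambda>0$. The set $\{\lambda\in\mathbb C:\lambda a\in H_n\}$ is open and convex, so the identity theorem gives
$$g(\lambda a)=\lambda g(a)\qquad\text{whenever }a,\lambda a\in H_n.\tag{3.1}$$
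Differentiating in $a$ and in $\lambda$ gives $g'(\lambda a)=g'(a)$ and $g'(a)(a)=g(a)$.

**The limits.** Write $z=t\omega$, where $t=|z|\to0$ and $\omega$ stays in a compact subset of $\mathbb C^+$. Then $\omega v$ stays in a compact subset of $H_n$. By Lemma 2(i),
$$\|f(zv)\|=t\|f_t(\omega v)\|=O(t),$$
which proves (a). By Lemma 2(ii), uniformly in $\omega$,
$$f'(zv)(b)=f_t'(\omega v)(b)\longrightarrow g'(\omega v)(b)=g'(iv)(b)\quad\text{weakly}.$$
Thus $D_v=g'(iv)$, and $D_v(v)=-ig(iv)=c(v)$. Finally, by (1.1), the limit $D_{v_1,v_2}(b)$ exists and
$$D_{v_1,v_2}(b)\ \text{ is the upper right block of }\ D_{v_1\oplus v_2}\begin{pmatrix}0&b\\0&0\end{pmatrix}.\tag{3.2}$$
This proves (c). ∎

## 4. Proof of (1)(d) and (1′)

We continue to assume (H). The map $c(v)=-ig(iv)$ is real-analytic on $P_n$, which is an open convex subset of the selfadjoint part of $\mathcal A_n$. Its derivative at $v$ is $D_v$, so $D_v$ preserves selfadjointness. By (b), $c$ is positively homogeneous and respects direct sums and conjugation by scalar unitary matrices.

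**Lemma 3.** *$D_v(w)\ge c(w)$ for all $v,w\in P_n$.*

*Proof.* By Lemma 1 applied to $\langle g(v+zw)\xi,\xi\rangle$, the operator
$$h(y)=\frac{\operatorname{Im}g(v+iyw)}y=\operatorname{Im}g(v/y+iw)$$
is nonincreasing in $y>0$. It tends to $\operatorname{Im}g(iw)=c(w)$ as $y\to\infty$. As $y\downarrow0$, (3.1) gives
$$g(v+iyw)=-ig(iv-yw)=c(v)+iyD_v(w)+O(y^2),$$
so $h(y)\to D_v(w)$. ∎

**Proof of (d).** By Lemma 3 and continuity, $D_v$ is positive for every $v$ at every level. For $v\in P_n$ we also have
$$D_{v\otimes1_k}=D_v\otimes\mathrm{id}_k.\tag{4.1}$$
Indeed, by linearity it suffices to check this on $b\otimes q$ with $b$ and $q$ selfadjoint. By unitary invariance we may take $q\in M_k(\mathbb C)$ diagonal, and then the identity holds because $c$ respects direct sums. Hence $D_v$ is completely positive. ∎

**Lemma 4.** *Let $L=D_1:\mathcal A\to\mathcal A$ and $L_n=L\otimes\mathrm{id}_n$. If $c=L$ on $P_1$, then $D_v=D_{v_1,v_2}=L_n$ for all $n$ and all $v,v_1,v_2\in P_n$.*

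*Proof.* Choose a real basis $q_1,\dots,q_{n^2}$ of the Hermitian $n\times n$ matrices consisting of positive definite matrices. The sums
$$v=\sum_jw_j\otimes q_j,\qquad w_j\in P_1,$$
form a nonempty open subset of $P_n$. Diagonalizing $q_j$ shows that $c(w_j\otimes q_j)=c(w_j)\otimes q_j=L(w_j)\otimes q_j$. For such $v$, (4.1) and two applications of Lemma 3 give
$$L_n(v)=D_{1_n}(v)\ \ge\ c(v)=D_v(v)=\sum_jD_v(w_j\otimes q_j)\ \ge\ \sum_jc(w_j\otimes q_j)=L_n(v).$$
So $c=L_n$ on an open subset of $P_n$, and by analyticity on all of $P_n$. Differentiating gives $D_v=L_n$. This holds at every level, so (3.2) gives $D_{v_1,v_2}=L_n$. ∎

**Proof of (1′).** Take $v=1$ in the hypothesis, and compare the limits of the second component along the axes $y_2=0$ and $y_1=0$. This gives $D_1(w)=D_w(w)=c(w)$ for every $w\in P_1$. Now apply Lemma 4 and (d). ∎

## 5. Proof of (2)

We keep $\alpha=0$, but no longer assume (H) or $\beta=0$.

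Fix $v\in P_1$. Each function $y\mapsto\langle f'(iyv)(b)\xi,\eta\rangle$ is continuous on $(0,1]$ and has a finite limit at $0$. By the uniform boundedness principle,
$$K_v:=\sup_{0<y\le1}\|f'(iyv)\|<\infty.$$
So $y\mapsto f(iyv)$ is Lipschitz on $(0,1]$ and has a norm limit at $0$.

The norm version of Lemma 2 therefore applies to $F_t(a)=f(ta)$. Its limit $G$ satisfies $G'(iv)=\lim_{t\downarrow0}tf'(itv)=0$. Thus $G$ equals a constant $\beta$ on the convex set $iP_1$. By the identity theorem, $G(\omega v)=\beta$ for all $\omega\in\mathbb C^+$. Hence
$$f(zv)=F_{|z|}(zv/|z|)\to\beta\quad\text{in norm as }z\xrightarrow{nt}0.$$
The same argument works at any level at which the hypothesis of (2) is made.

If $\beta=\beta^*$, then $\|\operatorname{Im}f(iy1)\|\le\|f(iy1)-\beta\|\le K_1y$ for $0<y\le1$. So (H) holds and part (1) applies. By hypothesis, $D_w=L$ for every $w\in P_1$, and therefore $c(w)=D_w(w)=D_1(w)$. Lemma 4 and (d) give the remaining conclusions. This completes the proof of the theorem. ∎

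## 6. Complement: strong convergence

**Proposition.** *Under (H), the limits in (c) exist pointwise in the strong\* topology. Moreover, $\operatorname{Im}f(\alpha+zv)/\operatorname{Im}z\to c(v)$ strongly as $z\xrightarrow{nt}0$.*

*Proof.* Normalize $\alpha=\beta=0$ and put $Q_t=f(itv)/(it)$. By (b), $\operatorname{Re}Q_t\to c(v)$ strongly. We first show that $\operatorname{Im}Q_t\to0$ strongly, a radial statement also proved in [B].

For $0<s<t$ and $0<\theta<1$, the matrix
$$X=\begin{pmatrix}itv&2i\theta\sqrt{st}\,v\\0&isv\end{pmatrix}$$
lies in $H_{2n}$. The difference formula $\Delta f(a_1,a_2)(a_1-a_2)=f(a_1)-f(a_2)$ of [KV, Chapter 2] gives
$$\Delta f(itv,isv)(v)=\frac{f(itv)-f(isv)}{i(t-s)}.$$
Multiply $\operatorname{Im}f(X)\ge0$ on both sides by $\operatorname{diag}(t^{-1/2},s^{-1/2})$, and let $\theta\uparrow1$ and $s\downarrow0$. This yields
$$T_t:=\begin{pmatrix}\operatorname{Re}Q_t&Q_t\\Q_t^*&c(v)\end{pmatrix}\ge0.$$
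These operators are bounded uniformly for $0<t\le1$. For $\eta=(\xi,-\xi)$,
$$\|T_t\eta\|^2\le\|T_t\|\,\langle T_t\eta,\eta\rangle=\|T_t\|\,\langle(c(v)-\operatorname{Re}Q_t)\xi,\xi\rangle\to0.$$
The first coordinate of $T_t\eta$ is $-i(\operatorname{Im}Q_t)\xi$. Hence $\operatorname{Im}Q_t\to0$ strongly, and $f_t(iv)\to ic(v)$ in the strong\* topology.

Lemma 2(ii) also holds in that topology. To see this, apply its proof after composing with the bounded complex-linear maps $T\mapsto T\xi\in\mathcal H^n$ and $T\mapsto\langle T\,\cdot\,,\xi\rangle\in(\mathcal H^n)^*$. The last step of Section 3 then gives the first claim. For the second, with $z=t\omega$,
$$\frac{\operatorname{Im}f(zv)}{\operatorname{Im}z}=\frac{\operatorname{Im}f_t(\omega v)}{\operatorname{Im}\omega}\longrightarrow\frac{\operatorname{Im}(\omega c(v))}{\operatorname{Im}\omega}=c(v)$$
strongly, uniformly for $\omega$ in compact subsets of $\mathbb C^+$. ∎

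## References

[AM] J. Agler and J. E. McCarthy, *Global holomorphic functions in several noncommuting variables*, Canad. J. Math. 67 (2015), 241–285.

[AMY] J. Agler, J. E. McCarthy and N. J. Young, *A Carathéodory theorem for the bidisk via Hilbert space methods*, Math. Ann. 352 (2012); arXiv:1002.3727.

[AN] W. Arendt and N. Nikolski, *Vector-valued holomorphic functions revisited*, Math. Z. 234 (2000), 777–805.

[B] S. T. Belinschi, *A noncommutative version of the Julia–Wolff–Carathéodory theorem*, J. London Math. Soc. 95 (2017); arXiv:1510.05377.

[D] W. F. Donoghue, *Monotone Matrix Functions and Analytic Continuation*, Springer, 1974.

[HP] E. Hille and R. S. Phillips, *Functional Analysis and Semi-groups*, AMS Colloquium Publications 31, 1957.

[KV] D. S. Kaliuzhnyi-Verbovetskyi and V. Vinnikov, *Foundations of Free Noncommutative Function Theory*, AMS Mathematical Surveys and Monographs 199, 2014.

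[MP] J. E. McCarthy and J. E. Pascoe, *A non-commutative Julia inequality*, Math. Ann. 370 (2018); arXiv:1606.09629.
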